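\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\can}{\mathsf{K}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\Tr}{Tr}

\title{Rank growth of elliptic curves in $X^{1/2}\log X$ symmetric extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

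\begin{document}

\begin{abstract}
Let $E/\Q$ be an elliptic curve. Lemke Oliver and Thorne proved that $E$ gains rank, with either prescribed root number, over $\gg X^{c_d-\epsilon}$ degree $d$ $S_d$-fields of discriminant at most $X$, where $c_d\to1/4$. We raise this bound to $X^{1/2}\log X$, and we allow arbitrary local conditions at finitely many places. For $d\geq750$ the proof uses only classical tools. For $3\leq d<750$ it relies on the recently announced uniform Bombieri--Lang theorem. Without that theorem, we obtain the same bound along a sequence $X\to\infty$ for every $d\geq17$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Fix an elliptic curve $E/\Q$. Goldfeld's conjecture, for which a proof is given in the preprint \cite{OAI}, says that $E$ gains rank over half of all quadratic fields. This growth is explained by the root number. Growth that is not forced by the root number is much rarer, and the basic result on it is due to Gouv\^ea and Mazur \cite{GM}, who found $\gg X^{1/2-\epsilon}$ examples with discriminant up to $X$.

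Lemke Oliver and Thorne \cite{LT} took up the same question in higher degree. Let $\mathcal F_d(X)$ be the set of isomorphism classes of degree $d$ fields $K$ whose Galois closure has group $S_d$ and whose discriminant satisfies $|D_K|\leq X$. Write $w(E,\rho_K)=w(E_K)/w(E)$ for the root number of the twist of $E$ by the standard representation $\rho_K$. They showed that, for either value of this root number, the rank grows over $\gg X^{c_d-\epsilon}$ fields in $\mathcal F_d(X)$. Here $c_3=1/3$, while $c_d\leq1/4$ for $d\geq4$ and $c_d\to1/4$. They also suggested that $1/4+1/d$ might be the limit of constructions with polynomials. We show that the exponent of Gouv\^ea and Mazur persists in higher degree, with a logarithm to spare.

\begin{theorem}\label{thm:main}
Let $E/\Q$ be an elliptic curve, let $d\geq3$, and let $\varepsilon=\pm1$. As $X\to\infty$,
\[
\#\{K\in\mathcal F_d(X):\rk E(K)>\rk E(\Q),\ w(E,\rho_K)=\varepsilon\}\gg_{E,d}X^{1/2}\log X .
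\]
For $3\leq d<750$, and only in this range, the result depends on the uniform Bombieri--Lang theorem, in the form of Theorem \ref{thm:ubl}.
\end{theorem}

The uniform Bombieri--Lang theorem was announced by Alp\"oge et al.\ in December 2026 \cite{Alp}. According to Ben-Porath \cite[Remark 2.17]{BP}, whose formulation we use, its proof is so far available only in Lean. We have not checked that proof. A reader who prefers to wait for a written account should regard Theorem \ref{thm:main} as conditional when $d<750$. The same applies to the next two statements.

Taking $\varepsilon=+1$ gives the following.

\begin{corollary}
Under the parity conjecture, $\rk E(K)\geq\rk E(\Q)+2$ for $\gg X^{1/2}\log X$ fields $K\in\mathcal F_d(X)$.
\end{corollary}

We control the root number by prescribing completions of $K$, and these may be chosen freely. Fix a finite set $\Sigma$ of places of $\Q$ and, for each $v\in\Sigma$, an \'etale $\Q_v$-algebra $\Lambda_v$ of degree $d$. Let $N(X)$ be the number of $K\in\mathcal F_d(X)$ such that $\rk E(K)>\rk E(\Q)$ and $K\otimes\Q_v\simeq\Lambda_v$ for all $v\in\Sigma$.

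\begin{theorem}\label{thm:local}
For $d\geq3$ we have $N(X)\gg X^{1/2}\log X$.
\end{theorem}

In most of the degrees below $750$, classical methods still give this bound infinitely often.

\begin{theorem}\label{thm:limsup}
For $d\geq17$, independently of the uniform Bombieri--Lang theorem,
\[
\limsup_{X\to\infty}\frac{N(X)}{X^{1/2}\log X}>0 .
\]
\end{theorem}

These bounds remain below what is expected. The predictions in \cite{LT} are a constant times $X$ for $\varepsilon=-1$ and $X^{3/4+o(1)}$ for $\varepsilon=+1$, and we prove neither. A heuristic given in Section \ref{sec:limits} suggests that $X^{1/2}\log X$ is all that points of polynomially bounded height can supply. For comparison, Bhargava, Shankar, and Wang \cite{BSW} obtain $\#\mathcal F_d(X)\gg X^{1/2+1/(d-1)}$ with no condition on the rank.

We close by mentioning some related work. Keyes \cite{Key} extended the method of \cite{LT} to hyperelliptic curves. Keliher \cite{Kel} and Shnidman and Weiss \cite{SW} used Selmer groups to study rank growth in quartic and in radical extensions, and Fornea \cite{For} treated analytic ranks over quintic fields. For $d=2$, Petit \cite{Pet} counted twists with a point of almost minimal height, following Hooley's work on the Pell equation. The idea of gaining a logarithm from square factors of the discriminant is already present there.

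\section{Organization of the paper and outline of the proof}

Our fields are cut out by the divisors in the linear system $|dO|\simeq\PP^{d-1}$. These divisors underlie the construction in \cite{LT}, and they are also used in \cite{BFG} to produce rank jumps. About $H^d$ of them have height at most $H$. In \cite{LT} the field discriminant is bounded by that of the polynomial satisfied by the $x$-coordinate, which has degree $4d-4$ on $\PP^{d-1}$. In Section \ref{sec:system} we use the ring of functions on the divisor instead. Its discriminant has degree $2d$, and this accounts for the exponent $1/2$.

After recalling some facts about heights in Section \ref{sec:heights}, we build our family in Section \ref{sec:family}. Rings whose index is divisible by $m$ may be taken from a larger box. They contribute about $X^{1/2}/m$ divisors, and the sum over $m$ gives the logarithm.

The main difficulty is to show that different divisors usually give different fields. We cannot afford to lose even a factor $H^\epsilon$, and we have no classical squarefree sieve for a form of degree $2d$ in $d$ variables. We therefore count coincidences directly, as degree $d$ points on powers of $E$. In Section \ref{sec:large} we do so for large $d$ by describing such a point through equations with small coefficients, in the manner of Couveignes \cite{Cou}. In Section \ref{sec:small} we treat every $d\geq3$. There, coincidences are rational points on a generalized Kummer variety, and its symplectic form \cite{Bea} lets us apply the slicing method of \cite{BP} to its subvarieties. Section \ref{sec:end} completes the proofs.

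Throughout, $d\geq3$. Implied constants may depend on $E$, $d$, and the local conditions, but never on $K$.

\section{Properties of the linear system}\label{sec:system}

Write $E\colon y^2=x^3+a_4x+a_6$ with $a_4,a_6\in\Z$, and let $\omega$ be an invariant differential. For $n\geq1$, the space $\cL_n=H^0(E,\cO(nO))$ has as a basis the $n$ monomials $x^iy^j$ with $j\leq1$ and $2i+3j\leq n$. We use this basis to identify $\cL_d$ with $\Q^d$, and we write $\|s\|$ for the maximum norm. For $s\neq0$ in $\cL_d$, let $Z_s=\mathrm{div}(s)+dO$, and let $K_s$ be the algebra of functions on the scheme $Z_s$. Put
\[
\cS(H)=\{s\in\Z^d\text{ primitive}:\|s\|\leq H,\ K_s\text{ is an $S_d$-field}\}.
\]
If $s\in\cS(H)$, then $Z_s$ consists of the conjugates of a point $P\in E(K_s)$ with $\Tr P=O$. The only proper subfield of $K_s$ is $\Q$, so $x(P)$ generates $K_s$. Hence $K_s\simeq\Q[x]/(f_s)$, where
\[
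f_s(x)=s(x,y)s(x,-y)\in\Z[x]
\]
has degree $d$.

Let $A\simeq E^{d-1}$ be the kernel of the sum map $E^d\to E$, and let $A^\circ$ be the open set on which the $d$ coordinates are distinct. By Abel's theorem, $A^\circ$ is an \'etale $S_d$-cover of the open set $U\subset\PP^{d-1}$ of reduced divisors.

\begin{lemma}\label{lem:generic}
All but $O(H^{d-1/2}\log H)$ primitive vectors $s$ with $\|s\|\leq H$ lie in $\cS(H)$ and satisfy $\rk E(K_s)>\rk E(\Q)$.
\end{lemma}

\begin{proof}
Since $A^\circ$ is geometrically irreducible, the points of $\PP^{d-1}(\Q)$ for which $K_s$ is not an $S_d$-field form a thin set. The Cohen--Serre bound \cite[Chapter 13]{Ser} shows that $O(H^{d-1/2}\log H)$ of them have height at most $H$.

Now let $s\in\cS(H)$. If the rank does not grow, then $nP\in E(\Q)$ for some $n\geq1$, and so $dnP=\Tr(nP)=O$. By Northcott's theorem, $E$ has only finitely many torsion points of degree $d$.
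\end{proof}

Let $\mathcal E\subset\PP^2_\Z$ be the Weierstrass model above. A primitive $s$ is a section of $\cO_{\mathcal E}(dO)$, and we let $R_s$ be the ring of functions on its zero scheme. This is the analogue for $\mathcal E$ of the ring attached to a binary form, as described in \cite{Wood}.

\begin{lemma}\label{lem:disc}
There is an integral form $\Delta$ of degree $2d$ such that, for every $s\in\cS(H)$, the ring $R_s$ is an order in $K_s$ with discriminant $\pm\Delta(s)$.
\end{lemma}

\begin{proof}
The fibres of $\mathcal E$ are geometrically integral curves of arithmetic genus one, and $O$ lies in their smooth locus. Our monomials form a basis of $H^0(\cO(dO))$ on each fibre. The universal divisor $\mathcal Z\subset\mathcal E\times\PP^{d-1}_\Z$ is therefore finite and flat of degree $d$ over $\PP^{d-1}_\Z$. Let $\pi$ denote the projection to $\PP^{d-1}_\Z$. The ideal sheaf of $\mathcal Z$ is $\cO(-dO)\boxtimes\cO(-1)$, so Riemann--Roch and base change give an exact sequence of vector bundles
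\[
0\to\cO\to\pi_*\cO_{\mathcal Z}\to\cO(-1)^{\oplus d}\to\cO\to0 .
\]
Thus $\det\pi_*\cO_{\mathcal Z}\simeq\cO(-d)$, and the determinant of the trace form is a section $\Delta$ of $\cO(2d)$. Now pull back along $s\in\PP^{d-1}(\Z)$.
\end{proof}

\begin{lemma}\label{lem:index}
For each large prime $p$ there is a set $\Omega_p\subset\Z^d\setminus p\Z^d$, defined by congruences modulo $p^2$ and of density
\[
\delta_p=p^{-2}\big(1+O(p^{-1/2})\big),
\]
such that $p$ divides $[\cO_{K_s}:R_s]$ whenever $s\in\cS(H)\cap\Omega_p$.
\end{lemma}

\begin{proof}
Let $T\in E(\F_p)$ with $2T\neq O$, and lift it to $\widetilde T\in\mathcal E(\Z_p)$. The completed local ring of $\mathcal E$ at $T$ is $\Z_p[[t]]$, where $t=x-x(\widetilde T)$. Expand $s=c_0+c_1t+\cdots$, so that each $c_i$ is a linear form in $s$. Let $\Omega_{p,T}$ be the set on which $p^2\mid c_0$ and $p\mid c_1$. For $s$ in this set we have $s\in(p,t)^2$. The ring $\Z_p[[t]]/(s)$ is then not regular, so $R_s$ is not maximal at $p$.

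By Riemann--Roch, $c_0$ and $c_1$ are independent modulo $p$, so $\Omega_{p,T}$ has density $p^{-3}$. Let $T'\neq T$ be a second point, with forms $c_0',c_1'$. Modulo $p$, the forms $c_0,c_0'$ are independent, and the four forms have rank at least $3$. Hence $\Omega_{p,T}\cap\Omega_{p,T'}$ has density at most $p^{-5}$. There are $p+O(p^{1/2})$ points $T$, and $p\Z^d$ has density at most $p^{-3}$. We may therefore take $\Omega_p=\bigcup_T\Omega_{p,T}\setminus p\Z^d$.
\end{proof}

\begin{lemma}\label{lem:local}
For each $v\in\Sigma$ there is a nonempty open set of $s\in\Q_v^d$, stable under $\Q_v^\times$, on which $\Q_v[x]/(f_s)\simeq\Lambda_v$.
\end{lemma}

\begin{proof}
The kernel of the trace map $\mathrm{Res}_{\Lambda_v/\Q_v}E\to E$ is a twist of $A$. It is an abelian variety over a local field, so its $\Q_v$-points are Zariski dense. As $d\geq3$, one of these points has $d$ geometric coordinates with finite and distinct $x$-coordinates. These $d$ points form a divisor $Z_s$ with $s\in\Q_v^d$. Then $f_s$ is separable of degree $d$, and $\Q_v[x]/(f_s)\simeq\Lambda_v$. The same holds for multiples of $s$ and, by Krasner's lemma or its real analogue, for all nearby vectors.
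\end{proof}

\section{Useful results on heights}\label{sec:heights}

Let $K$ have degree $d$, and let $\beta=(\beta_1,\dots,\beta_n)\in K^n$ be nonzero. If $\mathfrak b$ is the fractional ideal generated by the $\beta_j$, set
\[
\Ht(\beta)=\mathrm N(\mathfrak b)^{-1}\prod_{\tau\colon K\to\C}\max_j|\tau\beta_j| .
\]
For $\alpha\in K$ set $\Ht(\alpha)=\Ht(1,\alpha)$. The vector of all products $\beta_i\gamma_j$ has height $\Ht(\beta)\Ht(\gamma)$.

\begin{lemma}\label{lem:siegel}
Let $\beta\in K^n$ be nonzero.
\begin{enumerate}[(i)]
\item If $n>d$, then $\sum c_j\beta_j=0$ for some nonzero $c\in\Z^n$ with $\|c\|\ll_n\Ht(\beta)^{1/(n-d)}$.
\item If the $\beta_j$ span $K$ over $\Q$, then $|D_K|^{1/2}\leq d!\,\Ht(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the relative Siegel lemma of Bombieri and Vaaler \cite[Theorem 2.9.19]{BG}, with ground field $\Q$. For (ii), choose a basis among the $\beta_j$. It spans a sublattice of $\mathfrak b$, so $|\det(\tau\beta_j)|\geq\mathrm N(\mathfrak b)|D_K|^{1/2}$. Now expand the determinant.
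\end{proof}

Given $H$, let $\cP_K$ be the set of $P\in E(K)$ whose conjugates form a divisor $Z_s$ with $s\in\cS(H)$. Such a point determines $s$ up to sign. Since $\Ht(x(P))$ is at most the Mahler measure of $f_s$, the Weierstrass equation gives
\begin{equation}\label{eq:heights}
\Ht(x(P))\ll H^2,\qquad\Ht(y(P))\ll H^3\qquad(P\in\cP_K).
\end{equation}
More generally, the vector obtained by evaluating the monomial basis of $\cL_n$ at $P$ has height $\ll_n\Ht(x(P))^{n/2}\ll_n H^n$.

\section{Construction of the family}\label{sec:family}

\begin{proposition}\label{prop:family}
Let $X$ be large, and put $M=X^{1/(20d^2)}$ and $H=(X^{1/2}M)^{1/d}$. There is a set $\cT\subset\cS(H)$ with $\#\cT\gg X^{1/2}\log X$ such that $K_s$ is counted by $N(X)$ for every $s\in\cT$.
\end{proposition}

\begin{proof}
Fix $p_0$ exceeding the primes in $\Sigma$. Take it so large that Lemma \ref{lem:index} applies with $\delta_p\geq p^{-3}$ for all $p>p_0$, and that
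\begin{equation}\label{eq:tail}
\sum_{p>p_0}(\delta_p+p^{-d})\leq\tfrac12 .
\end{equation}
By Lemma \ref{lem:local}, there is a class $s_0\bmod q$ that forces the local conditions at the finite places of $\Sigma$. We may assume that the prime factors of $q$ are exactly the $p\leq p_0$, and that $s_0$ is nonzero modulo each of them. By the same lemma there is a box $\mathcal B\subset[-1,1]^d\setminus\{0\}$ of positive volume, with $|\Delta|\leq1$ on $\mathcal B$, whose dilates satisfy the condition at infinity if there is one.

Let $m\leq M$ be squarefree and prime to $q$. Put $H_m=(X^{1/2}m)^{1/d}$ and $\delta_m=\prod_{p\mid m}\delta_p$. Let $\cT_m$ be the set of primitive $s\in H_m\mathcal B$ with $s\equiv s_0\pmod q$ such that, for all primes $p_0<p\leq M^2$,
\[
s\in\Omega_p\iff p\mid m .
\]
This last condition makes the sets $\cT_m$ pairwise disjoint.

To count $\cT_m$, first impose the congruence modulo $q$ and the conditions $s\in\Omega_p$ for $p\mid m$. Next, for each prime $p_0<p\leq M^2$ not dividing $m$, remove the vectors in $\Omega_p\cup p\Z^d$. Each of these counts involves a modulus at most $qM^6=o(H_1)$, so it equals its expected value times $1+o(1)$, uniformly in $m$ and $p$. Finally, remove the vectors divisible by a prime $p>M^2$. There are $O(H_m^dM^{-4})$ of these, as $d\geq3$. Since $\delta_m\geq M^{-3}$, it follows from \eqref{eq:tail} that
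\[
\#\cT_m\geq\big(\tfrac12-o(1)\big)\mathrm{vol}(\mathcal B)\,q^{-d}\delta_mH_m^d\gg X^{1/2}m\,\delta_m .
\]
The multiplicative function $m^2\delta_m$, supported on squarefree $m$ prime to $q$, equals $1+O(p^{-1/2})$ at primes. It therefore has a positive mean value, and partial summation gives $\sum_m\#\cT_m\gg X^{1/2}\log M$.

Let $\cT$ be the union of the $\cT_m$, with the exceptions in Lemma \ref{lem:generic} removed. These number $O(H^{d-1/2}\log H)=o(X^{1/2})$. For $s\in\cT\cap\cT_m$, Lemmas \ref{lem:disc} and \ref{lem:index} give
\[
|D_{K_s}|\leq|\Delta(s)|/m^2\leq H_m^{2d}/m^2=X.\qedhere
\]
\end{proof}

It remains to bound the multiplicity with which a field occurs. The next two sections give independent proofs of the following statement, first for $d\geq750$ and then, using Theorem \ref{thm:ubl}, for all $d\geq3$.

\begin{proposition}\label{prop:mult}
One can remove $O(H^{d-1/3})$ vectors from $\cS(H)$ so that each field is isomorphic to $K_s$ for only $O(1)$ of the remaining $s$.
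\end{proposition}

\section{Siegel's lemma and large degree fields}\label{sec:large}

In this section $d\geq750$.

\subsection{Curves through tuples of points}
Put $a=\lceil\sqrt{3d}\,\rceil$ and $\theta=4(a-1)/(a^2-d)$, so that
\begin{equation}\label{eq:theta}
a^2\theta\leq6\sqrt{3d}.
\end{equation}
Let $P\neq Q$ be points of $\cP_K$. Apply Lemma \ref{lem:siegel}(i) to the $a^2$ numbers $x(P)^ix(Q)^j$ with $0\leq i,j<a$, and pass to an irreducible factor of the resulting relation. By \eqref{eq:heights} and the multiplicativity of the Mahler measure, we obtain an irreducible polynomial $F_{P,Q}\in\Z[t,u]$ with
\[
F_{P,Q}(x(P),x(Q))=0,
\]
with partial degrees less than $a$, and with coefficients $O(H^\theta)$. Both partial degrees are positive, because $x(P)$ and $x(Q)$ have degree $d\geq a$. We fix these polynomials so that $F_{Q,P}(t,u)=F_{P,Q}(u,t)$.

Given distinct points $P,Q_1,\dots,Q_k\in\cP_K$, consider the subvariety of $(E\setminus O)^{k+1}$ defined by
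\begin{equation}\label{eq:curve}
F_{P,Q_j}(x_0,x_j)=0\qquad(1\leq j\leq k),
\end{equation}
where $(x_0,y_0),\dots,(x_k,y_k)$ are the coordinates. Every component has dimension at least one. The fibres of $x_0$ are finite, since no $F_{P,Q_j}$ has a nonconstant factor in $\overline\Q[t]$. So every component is a curve on which $x_0$ is nonconstant.

By a \emph{curve through} $(P,Q_1,\dots,Q_k)$ we mean a $\Q$-irreducible component $C$ of \eqref{eq:curve} containing this point, and we put $n(C)=[\Q(C):\Q(x_0)]$. We call the tuple \emph{special} if some curve through it has $n(C)\geq16$ and if, in addition, either
\begin{itemize}
\item $k=1$, or
\item $k\leq3$ and all partial degrees of the $F_{P,Q_j}$ are at most $15$.
\end{itemize}

\begin{lemma}\label{lem:special}
The number of special tuples, summed over all fields $K$, is $O(H^{d-1/3})$.
\end{lemma}

\begin{proof}
In either case the equations \eqref{eq:curve} have at most $a^2$ coefficients in all, since $3\cdot16^2\leq a^2$. By \eqref{eq:theta}, there are $O(H^{6\sqrt{3d}})$ possibilities for these equations, and hence for $C$.

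The field $\Q(C)$ is generated as a $\Q(x_0)$-algebra by $y_0,x_1,y_1,\dots,x_k,y_k$. Fix a graded order on the monomials in these variables. Let $\mathcal M$ consist of the first sixteen monomials that are not, in $\Q(C)$, $\Q(x_0)$-linear combinations of earlier ones. Then $\mathcal M$ is linearly independent over $\Q(x_0)$, and it is closed under taking divisors. Counting the pure powers in $\mathcal M$ shows that the largest exponents of the individual variables add up to at most $15$.

Put $b=\lceil d/8\rceil$, and evaluate the $16b$ functions $x_0^i\mu$, with $0\leq i<b$ and $\mu\in\mathcal M$, at our tuple. By \eqref{eq:heights}, the resulting vector has height
\[
\ll H^{2(b-1)+3\cdot15}\leq H^{d/4+45}.
\]
Lemma \ref{lem:siegel}(i) provides a nontrivial integral combination $G$ of these functions that vanishes at the tuple and has coefficients $O(H^{(d/4+45)/(16b-d)})$. As $16b\geq2d$, there are $O(H^{d/2+90})$ possibilities for $G$ once $C$ is given.

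The function $G$ is nonzero in $\Q(C)$, so it has $O(1)$ zeros on $C$ by B\'ezout's theorem. Hence the number of special tuples is $O(H^{d/2+90+6\sqrt{3d}})$. The quantity $d/2-90-6\sqrt{3d}$ exceeds $0.39$ at $d=750$ and increases thereafter.
\end{proof}

\subsection{Bounding multiplicities}

\begin{lemma}\label{lem:nonspecial}
If some $P\in\cP_K$ is not an entry of any special tuple, then $\#\cP_K=O(1)$.
\end{lemma}

\begin{proof}
Let $Q_1,\dots,Q_k$ be all the other points of $\cP_K$. If $F_{P,Q_j}$ had degree at least $16$ in $u$, then $(P,Q_j)$ would be special, by Gauss's lemma. If it had degree at least $16$ in $t$, then $(Q_j,P)$ would be special. So all partial degrees are at most $15$.

Let $C$ be a curve through $(P,Q_1,\dots,Q_k)$. For $J\subset\{1,\dots,k\}$, the closure $C_J$ of its projection to the factors indexed by $\{0\}\cup J$ is a curve through the corresponding subtuple. We have $n(C_\emptyset)=2$. Add indices to $J$ one at a time, for as long as this enlarges $\Q(C_J)$. Each step at least doubles $n(C_J)$, and $n(C_J)\leq15$ whenever $\#J\leq3$ because no subtuple is special. The process therefore stops within two steps. Thus $\Q(C)=\Q(C_J)$ for some $J$ with $\#J\leq2$, and $n(C)\leq15$.

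Embed $K$ in $\overline\Q$, and let $C'$ be the smooth projective model of a geometric component of $C$ containing our point. It is birational to a component of $C_J$, so its genus $g$ is $O(1)$. The projections give maps $\phi_j\colon C'\to E$. Each has degree at most $15^2$, by \eqref{eq:curve} and the bound $n(C)\leq15$.

Maps $C'\to E$ modulo translation form the group $\mathrm{Hom}(\mathrm{Jac}\,C',E)$. This group is free of rank at most $4g$, and the degree is a positive definite integer-valued quadratic form on it. By packing balls of radius $1/2$, we see that the $\phi_j$ fall into $O(1)$ translation classes.

Suppose that $\phi_i-\phi_j$ is a constant $T$. Then $T=Q_i-Q_j\in E(K)$. The curve $C$ has at most $15$ geometric components, so $T$ has at most $15$ conjugates. Since $\Q$ is the only proper subfield of $K$, we get $T\in E(\Q)$, and then $dT=\Tr Q_i-\Tr Q_j=O$. So each class accounts for at most $d^2$ of the $Q_j$.
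\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mult} for $d\geq750$]
Remove the vectors $s$ that correspond to entries of special tuples, and apply Lemmas \ref{lem:special} and \ref{lem:nonspecial}.
\end{proof}

\section{Bombieri--Lang and small degree fields}\label{sec:small}

We now allow any $d\geq3$. We use the following consequence of the uniform Bombieri--Lang theorem \cite{Alp}. It is \cite[Proposition 3.6]{BP}, applied to an affine open subset of $V$ embedded so that $\psi$ is a coordinate.

\begin{theorem}[Alp\"oge et al.; Ben-Porath]\label{thm:ubl}
Let $V/\Q$ be a geometrically irreducible variety of dimension at least two. Let $\psi\colon V\to\Aff^1$ be a dominant morphism over $\Q$ whose geometric generic fibre is irreducible and of general type. Then there is a proper closed subset $V'\subset V$ such that the number of rational points of $V\setminus V'$ with $\psi=c$ is bounded independently of $c\in\Z$.
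\end{theorem}

\subsection{The variety of coincidences}
Let $Y=(A^\circ\times A^\circ)/S_d$, with $S_d$ acting diagonally. The two projections give a finite \'etale map $(p_1,p_2)\colon Y\to U\times U$. If $s,s'\in\cS(H)$ and $K_s\simeq K_{s'}$, then an isomorphism matches the points of $Z_s$ with those of $Z_{s'}$ compatibly with the Galois action. This yields a point of $Y(\Q)$ above $([s],[s'])$. We say that a point of $Y(\Q)$ has height at most $H$ if both of its projections do.

Call a closed, geometrically irreducible $\Q$-subvariety $W\subset Y$ \emph{large} if $\dim W\geq d$ and both $p_1|_W$ and $p_2|_W$ are dominant. For such a $W$, choose a smooth projective model $\widetilde W$ over $\Q$ on which $p_1$ and $p_2$ extend to morphisms to $\PP^{d-1}$. Let $L_1,L_2$ be the pullbacks of the hyperplane class. We write $\can$ for canonical classes, and $D\succeq D'$ if $D-D'$ is $\Q$-linearly equivalent over $\C$ to an effective $\Q$-divisor.

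\begin{lemma}\label{lem:forms}
If $W$ is large, then $\can_{\widetilde W}+(d-1)L_i\succeq0$ for $i=1,2$.
\end{lemma}

\begin{proof}
By symmetry, take $i=1$. Let $\omega_j$ and $\omega_j'$ be the pullbacks of $\omega$ under the coordinate maps of the two copies of $A$. The form $\sigma=\sum_{j=1}^d\omega_j\wedge\omega_j'$ is $S_d$-invariant, so it descends to $Y$ and defines a rational $2$-form on $\widetilde W$. This form becomes regular on a smooth projective generically finite cover of $\widetilde W$ that maps to $A\times A$. Hence it is regular on $\widetilde W$.

Identify each tangent space of $Y$ with $T\oplus T$, where $T=\{v\in\C^d:\sum v_j=0\}$. Then
\[
\sigma\big((v_1,v_1'),(v_2,v_2')\big)=v_1\cdot v_2'-v_2\cdot v_1',
\]
and the dot product is nondegenerate on $T$. At a general point of $W$, the tangent space $T_W$ surjects onto the first copy of $T$. The kernel is $0\oplus T_0$, where $T_0$ has dimension $f=\dim W-(d-1)\geq1$.

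Choose an $f$-dimensional subspace $T_1\subset T$ that pairs perfectly with $T_0$. Its preimage in $T_W$ has dimension $2f$. The form $\sigma$ is nondegenerate on this preimage, since $0\oplus T_0$ is isotropic and pairs perfectly with the quotient $T_1$. Put $r=d-1-f$, and choose affine coordinates on $\PP^{d-1}$ so that $dz_1,\dots,dz_r$ cut out $T_1$ at the point in question. Then
\[
\sigma^f\wedge p_1^*(dz_1\wedge\dots\wedge dz_r)
\]
is a nonzero form of top degree on $\widetilde W$. Since $dz_1\wedge\dots\wedge dz_r$ is a section of $\Omega^r_{\PP^{d-1}}(r+1)$, we obtain $\can_{\widetilde W}+(d-f)L_1\succeq0$. The lemma follows, as $f\geq1$.
\end{proof}

\subsection{Counting points}
The device of adding auxiliary variables before slicing, used in the next proof, is taken from \cite{BP}.

\begin{lemma}\label{lem:count}
If $W$ is large, then some dense open subset of $W$, independent of $H$, has only $O(H^{d-1/3})$ rational points of height at most $H$.
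\end{lemma}

\begin{proof}
Regard $p_1(w)$ and $p_2(w)$ as lines in $\Aff^d$, and let
\[
\Pi=\{(w,[z:s:s'])\in\widetilde W\times\PP^{2d}:s\in p_1(w),\ s'\in p_2(w)\}.
\]
This is the bundle of lines in $\cO\oplus\cO(-L_1)\oplus\cO(-L_2)$. Let $\xi$ be the pullback of the hyperplane class of $\PP^{2d}$. Then $\can_\Pi=\can_{\widetilde W}+L_1+L_2-3\xi$. The divisors $s=0$ and $s'=0$ have classes $\xi-L_1$ and $\xi-L_2$, so $\xi\succeq\frac12(L_1+L_2)$. As $d\geq3$, Lemma \ref{lem:forms} gives
\begin{equation}\label{eq:canonical}
\can_\Pi+d\xi\succeq\can_{\widetilde W}+\tfrac{d-1}2(L_1+L_2)\succeq0 .
\end{equation}

Let $G=\Pi\times(\PP^1)^4$, with new coordinates $u_1,\dots,u_4$. The divisors $D_0=\{z=0\}$ and $D_j=\{u_j=\infty\}$ are smooth and have normal crossings. Their complement $V$, on which we set $z=1$, is a vector bundle of rank $6$ over $\widetilde W$. By \eqref{eq:canonical},
\begin{equation}\label{eq:canG}
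\can_G\succeq-dD_0-2(D_1+\dots+D_4).
\end{equation}

Let $\Psi$ be the space of functions on $V$ spanned by the monomials of degree at most $d+1$ in the coordinates of $s$ and $s'$, together with the powers $u_j^i$ for $i\leq3(d+1)$. Choose a smooth projective modification $\nu\colon G'\to G$, an isomorphism over $V$, on which $\Psi$ defines a morphism. This morphism is generically finite onto its image. The polar divisor $\Theta$ of a general member of $\Psi$ is therefore nef and big. We claim that
\begin{equation}\label{eq:big}
\can_{G'}+\Theta\succeq\frac1{3(d+1)}\,\Theta .
\end{equation}

Consider a prime divisor of $G'$. Let $b_0,\dots,b_4$ be its multiplicities in $\nu^*D_0,\dots,\nu^*D_4$, and let $k$ be its multiplicity in the relative canonical divisor. Since the $D_j$ have normal crossings, $k\geq\max(0,b_0+\dots+b_4-1)$. Its multiplicity in $\Theta$ is $(d+1)\mu$, where $\mu=\max(b_0,3b_1,\dots,3b_4)$. By \eqref{eq:canG}, the claim follows once we show that
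\[
db_0+2(b_1+\dots+b_4)-k\leq(d+\tfrac23)\mu .
\]
If $b_1=\dots=b_4=0$, the left side is at most $d\mu$. Otherwise $\mu\geq3$, and the left side is at most
\[
(d-1)b_0+(b_1+\dots+b_4)+1\leq(d-1)\mu+\tfrac43\mu+\tfrac13\mu .
\]
This proves \eqref{eq:big}.

By Bertini's theorem, the divisor $\mathrm{div}(\psi)+\Theta$ is smooth and irreducible for all $\psi$ in a dense open subset of $\Psi_\C$. After shrinking this subset, it is also of general type, by adjunction and \eqref{eq:big}. Choose a nonconstant $\psi$ with integer coefficients in the subset. Then $\psi-c$ lies in it for all but finitely many $c\in\C$, and in particular for some transcendental $c$. So Theorem \ref{thm:ubl} applies to $\psi\colon V\to\Aff^1$. Let $V'$ be the closed set that it provides.

The points of $\widetilde W$ whose whole fibre lies in $V'$ form a proper closed subset. Over any other point, $V'$ is contained in a hypersurface of the fibre $\Aff^6$, of degree at most some fixed $e$. Let $w$ be such a point, rational and of height at most $H$, and let $s,s'$ be primitive generators of $p_1(w),p_2(w)$. Consider the points
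\[
(w,\lambda s,\lambda's',u_1,\dots,u_4)\in V(\Q),
\]
with integers $1\leq\lambda,\lambda'\leq e+1$ and $1\leq u_j\leq H^{1/3}$. For some pair $\lambda,\lambda'$, the equation of the hypersurface is a nonzero polynomial in the $u_j$. Hence, for large $H$, $\gg H^{4/3}$ of these points avoid $V'$.

At each of them, $\psi$ is an integer of size $O(H^{d+1})$. By Theorem \ref{thm:ubl}, there are $O(H^{d+1})$ such points in total as $w$ varies. The number of $w$ is thus $O(H^{d+1-4/3})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mult} for $d\geq3$]
The components of the Zariski closure of a subset of $Y(\Q)$ are geometrically irreducible and defined over $\Q$. Begin with the closure of $Y(\Q)$. Apply Lemma \ref{lem:count} to each large component, take the closure of the rational points of that component outside the resulting open set, and repeat. The dimension drops at each stage. So $Y(\Q)$ is covered by finitely many pieces, independent of $H$, each of which is
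\begin{enumerate}[(a)]
\item a set with $O(H^{d-1/3})$ points of height at most $H$, or
\item a variety on which $p_1$ or $p_2$ is not dominant, or
\item a variety of dimension $d-1$ on which $p_1$ is dominant.
\end{enumerate}
Choose a hypersurface in $\PP^{d-1}$ that contains a nondense projection of each piece of type (b), and off which the pieces of type (c) have finite $p_1$-fibres of bounded size. Remove the $O(H^{d-1})$ vectors on this hypersurface. Remove also every $s$ such that $[s]=p_1(w)$ for a point $w$ of height at most $H$ in a piece of type (a).

If $s$ and $s'$ remain and $K_s\simeq K_{s'}$, then the associated point of $Y(\Q)$ lies in a piece of type (c). Given $s$, this leaves $O(1)$ choices for $s'$.
\end{proof}

\section{Completing the proofs}\label{sec:end}

\subsection{The main theorems}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Take $\cT$, $H$, and $M$ as in Proposition \ref{prop:family}. Proposition \ref{prop:mult} removes
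\[
\ll H^{d-1/3}\leq X^{1/2}MX^{-1/(6d)}=o(X^{1/2})
\]
vectors. So $\gg X^{1/2}\log X$ elements of $\cT$ remain, and each field arises from $O(1)$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N_E$ be the conductor of $E$. When $D_K$ is prime to $N_E$, Dokchitser's formula \cite[Corollary 2]{Dok}, as recorded in \cite{LT}, reads
\[
w(E,\rho_K)=w(E)^{d-1}\,\mathrm{sgn}(D_K)\left(\frac{D_K}{N_E}\right).
\]
Apply Theorem \ref{thm:local} with $\Lambda_p=\Q_p^d$ for each $p\mid N_E$. The Kronecker symbol is then $1$. The choices $\Lambda_\infty=\R^d$ and $\Lambda_\infty=\R^{d-2}\times\C$ give the two signs of $D_K$, and hence the two root numbers.
\end{proof}

\subsection{Intermediate degrees without Bombieri--Lang}
Theorem \ref{thm:limsup} rests on two bounds for individual fields.

\begin{lemma}\label{lem:pointwise}
Let $d\geq17$ and let $H$ be large. Then $\#\cP_K\ll H^{4-4/d}$ for every $K$. Moreover, there is a constant $c_0$ such that $\#\cP_K=O(1)$ whenever $|D_K|>c_0H^{2d-8}$.
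\end{lemma}

\begin{proof}
We may assume that $\cP_K$ is nonempty, so that $|D_K|\ll H^{2d}$ by Lemma \ref{lem:disc}. Fix a large constant $c_1$. There is a prime $p\nmid D_K$ between $c_1H^{4/d}$ and $2c_1H^{4/d}$ at which $\mathcal E$ is smooth. Suppose that $P,Q\in\cP_K$ have the same image in $\mathcal E(\cO_K/p)$ and that $x(P)\neq x(Q)$. The product formula for $x(P)-x(Q)$ gives
\[
p^d\leq2^d\Ht(x(P))\Ht(x(Q))\ll H^4,
\]
which is false for large $c_1$. So reduction modulo $p$ is at most two-to-one on $\cP_K$. Its values lie in the kernel of the trace map $\mathcal E(\cO_K/p)\to E(\F_p)$. The image of the trace contains $dE(\F_p)$, so its kernel has $O(p^{d-1})$ elements. This proves the first bound.

Now suppose that $|D_K|>c_0H^{2d-8}$. Let $P,Q\in\cP_K$, with $P$ on $Z_s$. The products $f(P)g(Q)$, for basis monomials $f\in\cL_{d-8}$ and $g\in\cL_4$, form a vector of height $O(H^{d-4})$. If $c_0$ is large, Lemma \ref{lem:siegel}(ii) shows that they do not span $K$. Hence there is $\lambda\in K^\times$ such that $\lambda g(Q)$ is orthogonal to $\cL_{d-8}(P)$ under the trace form, for every $g\in\cL_4$.

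Put $\eta=(ds/\omega)(P)\in K^\times$. The residue theorem for $fh\,\omega/s$ gives $\Tr(f(P)h(P)/\eta)=0$ for $f\in\cL_{d-8}$ and $h\in\cL_8$. Evaluation at $P$ is injective on $\cL_n$ for $n<d$. Comparing dimensions, the orthogonal complement of $\cL_{d-8}(P)$ is $\eta^{-1}\cL_8(P)$. So there are $h_0,\dots,h_3\in\cL_8$ with
\[
(1:x(Q):y(Q):x(Q)^2)=(h_0(P):h_1(P):h_2(P):h_3(P)).
\]
The image of $E$ in $\PP^3$ is cut out by two quadrics. Substituting the $h_i$ into either quadric gives an element of $\cL_{16}$ that vanishes at $P$, and this element is zero because $d\geq17$. Thus the $h_i$ define a morphism $E\to E$ over $\Q$, of degree at most $2$, that takes $P$ to $Q$. It is nonconstant, so $Q=\pm P+T$ with $T\in E(\Q)$. Taking traces gives $dT=O$, and hence $\#\cP_K\leq2d^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limsup}]
Take $\cT$, $H$, and $M$ as in Proposition \ref{prop:family}, and put $X'=c_0H^{2d-8}$. If at least half of the $s\in\cT$ have $|D_{K_s}|>X'$, then the second bound of Lemma \ref{lem:pointwise} gives $N(X)\gg X^{1/2}\log X$. Otherwise, the first bound gives
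\[
N(X')\gg X^{1/2}H^{-4+4/d}=H^{d-4}\cdot H^{4/d}M^{-1}\gg X'^{1/2}\log X',
\]
since $H^{4/d}\geq X^{2/d^2}$. Both $X$ and $X'$ tend to infinity, so the theorem follows.
\end{proof}

\subsection{Limitations}\label{sec:limits}
The following remark is heuristic and is not used above. Let $B\geq X^{1/(2d)}$. A typical vector $s$ of size $B$ has $|D_{K_s}|\leq X$ only if $R_s$ has index $m\gg B^dX^{-1/2}$. Lemma \ref{lem:index} suggests that a given index $m$ occurs with probability about $m^{-2}$. Each dyadic range of $B$ should then contribute about $X^{1/2}$ fields, and the range $B\leq X^{O(1)}$ should contribute $O(X^{1/2}\log X)$ in all. If so, an exponent beyond $1/2$ requires points whose logarithmic height is a power of $X$.

\begin{thebibliography}{BFG+}

\bibitem[Alp]{Alp} L.~Alp\"oge et al., \emph{Uniform Bombieri--Lang}, Lean formalization, announced December 2026; stated in \cite[Theorem 2.16]{BP}.

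\bibitem[Bea]{Bea} A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem[BP]{BP} O.~Ben-Porath, \emph{Enumerative Galois theory via uniform Bombieri--Lang}, arXiv:2612.46628.

\bibitem[BFG+]{BFG} J.~Berg, Y.~Fu, E.~Gazaki, M.~Porzio, J.~Rawson, and I.~Vogt, \emph{Density of algebraic points on products of curves}, arXiv:2507.00860.

\bibitem[BSW]{BSW} M.~Bhargava, A.~Shankar, and X.~Wang, \emph{Squarefree values of polynomial discriminants II}, arXiv:2207.05592.

\bibitem[BG]{BG} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem[Cou]{Cou} J.-M.~Couveignes, \emph{Enumerating number fields}, Ann. of Math. \textbf{192} (2020), 487--497.

\bibitem[Dok]{Dok} V.~Dokchitser, \emph{Root numbers of non-abelian twists of elliptic curves}, Proc. London Math. Soc. \textbf{91} (2005), 300--324.

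\bibitem[For]{For} M.~Fornea, \emph{Growth of the analytic rank of modular elliptic curves over quintic extensions}, arXiv:1802.07290.

\bibitem[GM]{GM} F.~Gouv\^ea and B.~Mazur, \emph{The square-free sieve and the rank of elliptic curves}, J. Amer. Math. Soc. \textbf{4} (1991), 1--23.

\bibitem[Kel]{Kel} D.~Keliher, \emph{Rank growth of elliptic curves in $S_4$ and $A_4$ quartic extensions of the rationals}, arXiv:2208.09497.

\bibitem[Key]{Key} C.~Keyes, \emph{Growth of points on hyperelliptic curves over number fields}, arXiv:1909.04098.

\bibitem[LT]{LT} R.~J.~Lemke Oliver and F.~Thorne, \emph{Rank growth of elliptic curves in nonabelian extensions}, arXiv:1810.04018.

\bibitem[OAI]{OAI} OpenAI, \emph{Goldfeld's analytic density conjecture and the $2$-converse for elliptic curves}, preprint, September 2026, \url{github.com/openai/math}.

\bibitem[Pet]{Pet} J.~Petit, \emph{On the number of quadratic twists with a rational point of almost minimal height}, Int. Math. Res. Not. (2022).

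\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Lectures on the Mordell--Weil theorem}, third edition, Vieweg, 1997.

\bibitem[SW]{SW} A.~Shnidman and A.~Weiss, \emph{Rank growth of elliptic curves over $N$-th root extensions}, arXiv:2112.12864.

\bibitem[Woo]{Wood} M.~M.~Wood, \emph{Rings and ideals parameterized by binary $n$-ic forms}, J. London Math. Soc. \textbf{83} (2011), 208--231.

\end{thebibliography}

\end{document}
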